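\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\du}{\overline d}
\newcommand{\dl}{\underline d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title{Measures and thin annuli: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buczolich and Seuret studied the points around which a Radon probability measure on $\R^d$ puts, at arbitrarily small radii $r$, a fixed proportion of the mass of the ball on an annulus of width $r^\delta$. We give short, self-contained proofs of their four main theorems.

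In the Euclidean plane, they showed that these points form a null set if $\delta=30$ and the lower dimension is at least $0.89$. A single counting inequality gives the same conclusion for any lower dimension $\dl>0$ and upper dimension $\du$, as soon as $\delta>3\du/\dl-2$. It also proves their conjecture on Euclidean annuli in $\R^d$. Their two families of examples for the supremum norm are obtained from one product measure with independent binary digits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Throughout, $\mu$ is a Radon probability measure on $\R^d$, and $B(x,r)$ is the closed ball for a given norm $\|\cdot\|$. We use the notation of Buczolich and Seuret \cite{BS}.

\begin{definition}
For $x\in\R^d$, $0<r<1$ and $\delta\ge1$, put
\[
A(x,r,\delta)=\{y\in\R^d:\ r-r^\delta<\|y-x\|\le r\}.
\]
For $\eta\in(0,1]$, let $E_\mu(\delta,\eta)$ be the set of points $x$ such that
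\[
\mu(A(x,r,\delta))\ge\eta\,\mu(B(x,r))\quad\text{for arbitrarily small } r>0 .
\]
\end{definition}

The set $E_\mu(\delta,\eta)$ shrinks as $\delta$ grows. The need to show that it is negligible comes from dynamics: proofs of limit laws for visits to small balls approximate the indicator of a ball by a regular function, and the error is the mass of a thin annulus. See Chazottes and Collet \cite{CC}, P\`ene and Saussol \cite[Appendix A]{PS}, and Pawelec, Urba\'nski and Zdunik \cite{PUZ}. The results of \cite{BS} control this error in terms of the dimensions of $\mu$ alone.

\begin{definition}
The lower dimension $\underline{\dim}(\mu)$ is the supremum of the $\alpha\ge0$ such that $\mu$-a.e.\ $x$ satisfies $\mu(B(x,r))\le r^\alpha$ for all small $r$. The upper dimension $\overline{\dim}(\mu)$ is the infimum of the $\beta\ge 0$ such that $\mu$-a.e.\ $x$ satisfies $\mu(B(x,r))\ge r^\beta$ for all small $r$.
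\end{definition}

We abbreviate them to $\dl$ and $\du$; one always has $0\le\dl\le\du\le d$. The first of the four main theorems of \cite{BS} holds for every norm.

\begin{theorem}[{\cite[Theorem 1.3]{BS}}]\label{th1}
If $\dl>d-1$ and $\delta>\frac{\du-(d-1)}{\dl-(d-1)}$, then $\mu(E_\mu(\delta,\eta))=0$ for all $\eta\in(0,1]$.
\end{theorem}

The next two show that, for the supremum norm, neither hypothesis can be relaxed.

\begin{theorem}[{\cite[Theorem 1.4]{BS}}]\label{th2}
Equip $\R^d$ with $\|\cdot\|_\infty$. Let $d-1<\dl<\du<d$, $\eta\in(0,1)$ and $\delta=\frac{\du-(d-1)}{\dl-(d-1)}$. Some non-atomic probability measure $\mu$ with dimensions $\dl$ and $\du$ satisfies $\mu(E_\mu(\delta,\eta))=1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{BS}}]\label{th3}
Equip $\R^d$, $d\ge2$, with $\|\cdot\|_\infty$. Let $0\le\dl\le d-1$, $\dl\le\du\le d$, $\eta\in(0,1)$ and $\delta>1$. Some non-atomic probability measure $\mu$ with dimensions $\dl$ and $\du$ satisfies $\mu(E_\mu(\delta,\eta))=1$.
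\end{theorem}

Round annuli behave differently. The fourth theorem, \cite[Theorem 1.7]{BS}, says that $\mu(E_\mu(30,\eta))=0$ in the Euclidean plane whenever $\dl\ge0.89$. Our main purpose is to give a short proof of it, and the proof yields more.

\begin{theorem}\label{th4}
Equip $\R^2$ with the Euclidean norm, and suppose that $\dl>0$. If
\[
\delta>3\,\du/\dl-2,
\]
then $\mu(E_\mu(\delta,\eta))=0$ for all $\eta\in(0,1]$.
\end{theorem}

When $\dl\ge0.89$, we have $3\du/\dl-2\le 6/0.89-2<5$. So the theorem of \cite{BS} follows, even with $5$ in place of $30$. Theorem \ref{th4} also answers the question, raised in \cite[Remark 5.6]{BS}, whether $0.89$ can be lowered towards $0$ at the cost of a larger $\delta$.

The same argument applies in higher dimensions.

\begin{theorem}\label{th5}
Equip $\R^d$, $d\ge2$, with the Euclidean norm, and suppose that $\dl>d-3/2$. If
\[
\delta>\delta_1:=\frac{\du-(d-1)+\du/(2\dl)}{\dl-(d-1)+1/2},
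\]
then $\mu(E_\mu(\delta,\eta))=0$ for all $\eta\in(0,1]$.
\end{theorem}

If $d-1<\dl<\du$, then $\delta_1$ is a weighted average of the threshold in Theorem \ref{th1} and of the smaller number $\du/\dl$. Hence that threshold is not optimal for the Euclidean norm, which is \cite[Conjecture 1.9]{BS}. (The conjecture must be read with $\dl<\du$ and $d\ge2$: the threshold is $1$ when $\dl=\du$, and on $\R$ the Euclidean norm is the supremum norm.) We do not claim that the exponents in Theorems \ref{th4} and \ref{th5} are optimal.

\medskip

\noindent{\bf Relation to earlier work.}
The proof of Theorem \ref{th1} in \cite{BS} is already short. Ours is a condensed form of the same argument, and its preliminary step is reused in the Euclidean case. The simplifications concern the other three theorems.

For Theorems \ref{th2} and \ref{th3}, we keep from \cite{BS} the idea of placing mass on a thin flat layer at a sparse sequence of scales. Their three subdivision schemes are replaced by a measure defined by digit restrictions, a classical device (see \cite[Chapter 1]{BP}). Since this measure is a product, the annuli need only be examined on the line.

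For Theorem \ref{th4}, two ideas come from \cite{BS}: annuli with separated centres are nearly disjoint, and inclusion--exclusion then limits their number. Counting of this kind is familiar from Kakeya problems \cite{Co,Wo}. In \cite{BS}, one scale and one ball are singled out by repeated pigeonholing, and a large family of annuli is built there whose total mass exceeds $1$. We instead compare, in every cube of a grid, the mass of the bad centres with the mass of a neighbourhood of the cube, and add up. Such a summation, followed by the Borel--Cantelli lemma, is also the way almost-doubling estimates are proved in \cite{BaSa} and \cite[Section 3.1]{PUZ}. Finally, our Lemma \ref{lem:two} is an intersection estimate of a well-known type; compare \cite{Mar}, \cite[Lemma 3.1]{Wo} and \cite[Lemma 5.1]{BS}. We obtain it by subtracting the equations of the two circles, which avoids the implicit differentiation and the case distinctions of \cite{BS}.

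\medskip

Section \ref{sec:1} contains the preliminary step and the proof of Theorem \ref{th1}. The examples are built in Section \ref{sec:2}, which is independent of the rest. Theorem \ref{th4} is proved in Section \ref{sec:3}, and Theorem \ref{th5} in Section \ref{sec:4}.

\section{Proof of Theorem \ref{th1}}\label{sec:1}

Measures are extended to arbitrary sets as outer measures, and $\Leb$ is Lebesgue measure. The letter $C$ denotes constants that do not depend on the points or scales under consideration.

We use the density theorem: \emph{for any norm on $\R^d$ and any Borel set $F$,}
\begin{equation}\label{eq:dens}
\lim_{r\to0}\frac{\mu(B(x,r)\setminus F)}{\mu(B(x,r))}=0\quad\text{\emph{for $\mu$-a.e.\ }}x\in F .
\end{equation}
See \cite[Corollary 2.14]{Mat} for the Euclidean norm, and \cite[2.8.9, 2.8.18, 2.9.11]{Fe} for a general one.

Let $0<\alpha<\dl$ and $\beta>\du$. As the integer $p\ge1$ increases, the Borel sets
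\[
F=F_p=\{x:\ r^\beta\le\mu(B(x,r))\le r^\alpha\ \text{ for all }0<r<1/p\}
\]
exhaust $\mu$-almost all of $\R^d$. To prove Theorem \ref{th1}, \ref{th4} or \ref{th5}, it is therefore enough to choose $\alpha$ and $\beta$ and to show that $\mu(F\cap E_\mu(\delta,\eta))=0$ for each $p$. Fix $p$, and put $\nu(S)=\mu(S\cap F)$.

\begin{lemma}\label{lem:nu}
For every bounded Borel set $S$ and every $w>0$,
\begin{align}
\nu(S)&\le(p\diam S)^\alpha,\label{eq:diam}\\
\nu(S)&\le Cw^{\alpha-d}\,\Leb(S+B(0,w)).\label{eq:vol}
\end{align}
Moreover, for $\mu$-a.e.\ $x\in F\cap E_\mu(\delta,\eta)$ there are arbitrarily small $r$ such that
\begin{equation}\label{eq:heavy}
\nu(A(x,r,\delta))\ge\frac\eta2\,\mu(B(x,r)).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:diam}, we may assume that $\diam S<1/p$ and that $S$ contains a point $x\in F$. Then $\nu(S)\le\mu(B(x,r))\le r^\alpha$ whenever $\diam S<r<1/p$.

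By Fubini's theorem, $\nu(S)\Leb(B(0,w))=\int\nu(S\cap B(y,w))\,dy$. The integrand is at most $(2pw)^\alpha$ and vanishes outside $S+B(0,w)$. This gives \eqref{eq:vol}.

The last assertion follows from \eqref{eq:dens}, since
$\nu(A(x,r,\delta))\ge\mu(A(x,r,\delta))-\mu(B(x,r)\setminus F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Choose $\alpha,\beta$ with $d-1+\delta(\alpha-d+1)>\beta$, and let $w=r^\delta$. The set $A(x,r,\delta)+B(0,w)$ lies in the shell $r-2w\le\|y-x\|\le r+w$, whose volume is at most $Cr^{d-1}w$. By \eqref{eq:vol},
\[
\nu(A(x,r,\delta))\le Cr^{d-1+\delta(\alpha-d+1)}=o(r^\beta).
\]
So at every $x\in F$, inequality \eqref{eq:heavy} fails for all small $r$. By Lemma \ref{lem:nu}, $\mu(F\cap E_\mu(\delta,\eta))=0$.
\end{proof}

\section{Proof of Theorems \ref{th2} and \ref{th3}}\label{sec:2}

In this section the norm is $\|\cdot\|_\infty$. Both theorems are cases of one statement.

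\begin{proposition}\label{prop:ex}
Let $0\le c\le d-1$, $c\le b\le d$, $1<\Delta\le\infty$ and $\eta\in(0,1)$. There is a non-atomic probability measure $\mu$ on $[0,1]^d$ with
\[
\overline{\dim}(\mu)=b,\qquad\underline{\dim}(\mu)=c+(b-c)/\Delta,
\]
such that $\mu(E_\mu(\delta,\eta))=1$ for every finite $\delta\in[1,\Delta]$.
\end{proposition}

For Theorem \ref{th2}, take $(b,c,\Delta)=(\du,d-1,\delta)$. For Theorem \ref{th3}, take $(b,c,\Delta)=(\du,\dl,\infty)$.

\subsection{Construction of the measure}

Put $\Delta_k=\Delta$ if $\Delta$ is finite, and $\Delta_k=k+1$ otherwise. Define disjoint blocks of integers $J_k=\{m_k-1,\dots,M_k\}$, $k\ge1$, by
\[
m_1=2,\qquad M_k=\lfloor\Delta_km_k\rfloor+1,\qquad m_{k+1}=kM_k+2 .
\]
Let $t_n=c$ if $n$ belongs to a block, and $t_n=b$ otherwise. Put $T_n=t_1+\dots+t_n$ and $f_n=\lfloor T_n\rfloor-\lfloor T_{n-1}\rfloor$. Then $0\le f_n\le d$ for all $n$, and $f_n\le d-1$ on the blocks.

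Choose independent digits $\xi_{i,n}\in\{0,1\}$, for $1\le i\le d$ and $n\ge1$, as follows:
\begin{itemize}
\item $\xi_{i,n}$ is a fair coin if $i>d-f_n$;
\item $\xi_{1,m_k}$ equals $1$ with probability $\eta$, for every $k$;
\item all other digits are $0$.
\end{itemize}
The first rule never applies to $\xi_{1,n}$ when $n$ is in a block, so the rules are consistent. Let $\mu$ be the law of $(Y_1,\dots,Y_d)$, where $Y_i=\sum_n\xi_{i,n}2^{-n}$. It is a product measure. It has no atoms, because a point has at most $2^d$ expansions, and the digits $\xi_{1,m_k}$ force each of them to have probability zero.

\subsection{The dimensions}

The digits of rank at most $n$ include $\lfloor T_n\rfloor$ fair coins and $o(n)$ digits of the second kind. So each of their possible joint values has probability $2^{-T_n+o(n)}$, uniformly. Distinct values confine the random point to distinct closed dyadic cubes of side $2^{-n}$. The ball $B(x,2^{-n})$ contains every such cube that contains $x$, and meets at most $4^d$ of them. Hence, for $\mu$-a.e.\ $x$,
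\[
\mu(B(x,2^{-n}))=2^{-T_n+o(n)} .
\]
The dimensions of $\mu$ are thus $\liminf T_n/n$ and $\limsup T_n/n$.

The average $T_n/n$ stays in $[c,b]$. It is nonincreasing along the blocks and nondecreasing between them. Since $M_{k-1}=o(m_k)$,
\[
T_{m_k-2}=bm_k+o(m_k),\qquad T_{M_k}=bm_k+c(M_k-m_k)+o(m_k).
\]
As $m_k/M_k\to1/\Delta$, the upper limit is $b$ and the lower limit is $c+(b-c)/\Delta$.

\subsection{The annuli}

By the second Borel--Cantelli lemma, $\mu$-a.e.\ $x$ is produced by digits with $\xi_{1,m_k}=0$ for infinitely many $k$. Fix such an $x$, and such a $k$ with $\Delta_k\ge\delta$. Write $m=m_k$ and $M=M_k$. In the first coordinate, all digits of the block except the $m$th vanish, so
\[
Y_1=Z+\xi_{1,m}2^{-m}+W,\qquad Z\in4\cdot2^{-m}\Z,\quad 0\le W\le2^{-M},
\]
where $Z=\sum_{n\le m-2}\xi_{1,n}2^{-n}$ is independent of $\xi_{1,m}$. Let $z$ be the value of $Z$ for $x$. Then $x_1\in[z,z+2^{-M}]$, and
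\[
r:=z+2^{-m}+2^{-M}-x_1\in\big[2^{-m},\tfrac32\,2^{-m}\big].
\]
If $|Y_1-x_1|\le r$, then $|Z-z|\le3\cdot2^{-m}$, so $Z=z$. If $Z=z$ and $\xi_{1,m}=1$, then $r-2^{-M}\le Y_1-x_1\le r$, where $2^{-M}<2^{-\delta m}\le r^\delta$. Therefore
\[
\mathbb P\big(r-r^\delta<|Y_1-x_1|\le r\big)\ge\eta\,\mathbb P(Z=z)\ge\eta\,\mathbb P\big(|Y_1-x_1|\le r\big).
\]
Multiplying by $\prod_{i\ge2}\mathbb P(|Y_i-x_i|\le r)$ gives $\mu(A(x,r,\delta))\ge\eta\,\mu(B(x,r))$. Since $r\to0$ as $k\to\infty$, we have $x\in E_\mu(\delta,\eta)$. This proves Proposition \ref{prop:ex}. \qed

\section{Euclidean annuli and the proof of Theorem \ref{th4}}\label{sec:3}

From now on the norm is Euclidean, and $\alpha$, $\beta$, $p$, $F$, $\nu$ are as in Section \ref{sec:1}.

\subsection{Intersection of two annuli}

\begin{lemma}\label{lem:two}
Let $d=2$, $\delta\ge1$, $0<R<1$ and $\rho=R^{(\delta+2)/3}$. If $r,r'\le R$ and $\|x-x'\|\ge\rho$, then $S=A(x,r,\delta)\cap A(x',r',\delta)$ is the union of two Borel sets of diameter at most $4\rho$.
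\end{lemma}

\begin{proof}
Choose coordinates with $x=(0,0)$ and $x'=(t,0)$, $t\ge\rho$. Write $y=(u,v)$, and let $\osc$ denote the oscillation of a function of $y\in S$. Both $\|y-x\|^2$ and $\|y-x'\|^2$ have oscillation at most $2R^{1+\delta}=2\rho^3/R$. Their difference is $2tu-t^2$. Since $\rho\le R$, it follows that
\begin{equation}\label{eq:slab}
\osc u\le2R^{1+\delta}/\rho=2\rho^2/R\le2\rho .
\end{equation}
As $|u|\le R$, we get $\osc u^2\le2R\osc u\le4\rho^2$. Then $v^2=\|y-x\|^2-u^2$ has oscillation at most $6\rho^2$, and so $\osc|v|\le\sqrt6\,\rho$. The sets $S\cap\{v\ge0\}$ and $S\cap\{v<0\}$ therefore have diameter at most $\sqrt{10}\,\rho$.
\end{proof}

\subsection{Counting heavy annuli}

The next statement holds in every dimension.

\begin{proposition}\label{prop:count}
Suppose that there are $s>\beta$ and $\gamma,K>0$ such that, for all small $R$,
\begin{equation}\label{eq:hyp}
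\nu(B(x,R^\gamma))\le KR^s\quad\text{and}\quad\nu\big(A(x,r,\delta)\cap A(x',r',\delta)\big)\le KR^s
\end{equation}
whenever $\|x-x'\|>R^\gamma$ and $r,r'\in(R/2,R]$. Then $\mu(F\cap E_\mu(\delta,\eta))=0$.
\end{proposition}

\begin{proof}
Let $n$ be large, $R=2^{-n}<1/p$ and $\theta=KR^s$. Let $X_n$ be the set of $x\in F$ that satisfy \eqref{eq:heavy} for some radius $r_x\in(R/2,R]$, and write $A_x=A(x,r_x,\delta)$. By Lemma \ref{lem:nu} and the Borel--Cantelli lemma, it suffices to prove that $\sum_n\nu(X_n)<\infty$.

Partition $\R^d$ into a grid of cubes $Q$ of diameter $R/2$, and put $Q^*=Q+B(0,R)$. Consider a cube with $m:=\frac\eta2\,\nu(X_n\cap Q)>0$. For $x\in X_n\cap Q$ we have $Q\subset B(x,r_x)\subset Q^*$. By \eqref{eq:heavy} and the definition of $F$,
\begin{equation}\label{eq:two}
\nu(A_x)\ge m\qquad\text{and}\qquad\mu(Q^*)\ge(R/2)^\beta .
\end{equation}

Let $N=\lceil m/\theta\rceil$, so that $(N-1)\theta<m\le\nu(X_n\cap Q)$. By the first bound in \eqref{eq:hyp}, fewer than $N$ balls of radius $R^\gamma$ cannot cover $X_n\cap Q$. We can thus pick, one after another, points $x_1,\dots,x_N\in X_n\cap Q$ at mutual distances greater than $R^\gamma$. Their annuli lie in $Q^*$, so the second bound in \eqref{eq:hyp} gives
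\[
\mu(Q^*)\ge\sum_i\nu(A_{x_i})-\sum_{i<j}\nu(A_{x_i}\cap A_{x_j})\ge N\Big(m-\frac{(N-1)\theta}2\Big)\ge\frac{m^2}{2\theta}.
\]
Multiply this by the second inequality in \eqref{eq:two} and take square roots:
\[
\nu(X_n\cap Q)\le CR^{(s-\beta)/2}\,\mu(Q^*).
\]
This also holds when $m=0$. The overlap of the sets $Q^*$ is bounded in terms of $d$, so summing over $Q$ gives $\nu(X_n)\le C2^{-n(s-\beta)/2}$, which is summable.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}

Put $\gamma=(\delta+2)/3$. The hypothesis says that $\gamma\dl>\du$, so we can choose $\alpha,\beta$ with $s:=\gamma\alpha>\beta$. By Lemma \ref{lem:two} and \eqref{eq:diam}, both measures in \eqref{eq:hyp} are at most $2(4pR^\gamma)^\alpha=2(4p)^\alpha R^s$. Proposition \ref{prop:count} completes the proof. \qed

\section{Proof of Theorem \ref{th5}}\label{sec:4}

Only the intersection estimate has to be changed. The hypothesis $\delta>\delta_1$ implies $\delta>1$, and can be rewritten as
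\[
d-1+\delta(\dl-d+1)+\tfrac12(\delta-\du/\dl)>\du .
\]
So we can choose $\alpha$, $\beta$ and $\gamma>\beta/\alpha>1$ such that
\[
s:=\min\big\{\gamma\alpha,\ d-1+\delta(\alpha-d+1)+\tfrac12(\delta-\gamma)\big\}>\beta .
\]
The first bound in \eqref{eq:hyp} follows from \eqref{eq:diam}.

For the second, put $w=R^\delta$, $\rho=R^\gamma\le R$ and $S=A(x,r,\delta)\cap A(x',r',\delta)$. Subtracting the squared distances to $x$ and $x'$, as for the first inequality in \eqref{eq:slab}, shows that $S$ lies in a slab of width $2Rw/\rho$ orthogonal to $x'-x$. Hence $S+B(0,w)$ lies in such a slab of width $4Rw/\rho$, and also in the shell $r-2w\le\|y-x\|\le r+w$.

For small $R$, the spheres centred at $x$ that make up this shell have radii between $R/4$ and $2R$. On any one of them, let $\varphi$ be the angle between $y-x$ and $x'-x$. The slab confines $\cos\varphi$ to an interval of length $16w/\rho$. Since $\arccos$ is $\frac12$-H\"older, it confines $\varphi$ to an interval of length $C(w/\rho)^{1/2}$. Under normalized surface measure, the density of $\varphi$ is a constant multiple of $\sin^{d-2}\varphi$, and so is bounded. Integrating over the radius, we obtain
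\[
\Leb(S+B(0,w))\le CR^{d-1}\,w\,(w/\rho)^{1/2}.
\]
By \eqref{eq:vol},
\[
\nu(S)\le CR^{d-1}w^{\alpha-d+1}(w/\rho)^{1/2}\le CR^s .
\]
Thus \eqref{eq:hyp} holds, and Proposition \ref{prop:count} applies. \qed

\begin{thebibliography}{99}

\bibitem{BaSa} L. Barreira and B. Saussol, \emph{Hausdorff dimension of measures via Poincar\'e recurrence}, Comm. Math. Phys. 219 (2001), 443--463.

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{BS} Z. Buczolich and S. Seuret, \emph{Measures, annuli and dimensions}, arXiv:2111.09379.

\bibitem{CC} J.-R. Chazottes and P. Collet, \emph{Poisson approximation for the number of visits to balls in nonuniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems 33 (2013), 49--80.

\bibitem{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977), 1--22.

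\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Mar} J. M. Marstrand, \emph{Packing circles in the plane}, Proc. London Math. Soc. (3) 55 (1987), 37--58.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{PUZ} \L. Pawelec, M. Urba\'nski and A. Zdunik, \emph{Thin annuli property and exponential distribution of return times for Weakly Markov systems}, arXiv:1605.06917.

\bibitem{PS} F. P\`ene and B. Saussol, \emph{Poisson law for some nonuniformly hyperbolic dynamical systems with polynomial rate of mixing}, arXiv:1401.3599.

\bibitem{Wo} T. Wolff, \emph{Recent work connected with the Kakeya problem}, in Prospects in Mathematics (Princeton, 1996), Amer. Math. Soc., 1999, 129--162.

\end{thebibliography}

\end{document}
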